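\documentclass[a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb, hyperref, tikz-cd}

\title[Inverting geometric fixed points]{An explicit inverse to geometric fixed points for equivariant commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative ring spectra, equivariant homotopy theory, geometric fixed points}
\subjclass[2020]{55P91}

\newcommand{\bp}{\mathbb P}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\bs}{\mathbb S}
\newcommand{\cf}{\mathcal F}
\newcommand{\cp}{\mathcal P}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hyph}{\text{-}}
\newcommand{\gensp}[1][G]{#1\hyph\Sp}
\newcommand{\preorb}{\widetilde{\Orb}_\cf}
\newcommand{\tE}{\widetilde E}
\newcommand{\tPhi}{\widetilde\Phi}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Orb}{Orb}
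\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Wimmer's theorem that, away from the group orders, genuine equivariant commutative ring spectra are diagrams of commutative ring spectra on the orbit category. The proof applies to any family of finite subgroups of a compact Lie group. It rests on the observation that tensoring with $EG$ is right adjoint to geometric fixed points, which yields both the comparison functor and a formula for its inverse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

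Once the order of a finite group $G$ is inverted, a genuine $G$-spectrum is determined by its geometric fixed points and their Weyl group actions; see \cite[Appendix A]{GM} for the rational splitting. A strictly commutative $G$-ring spectrum $A$ carries further structure, since the norms of Hill--Hopkins--Ravenel \cite{HHR} provide ring maps $\Phi^KA\to\Phi^HA$ for $K\leq H$. Wimmer \cite{Wim} proved that these maps account for all of the additional structure, and he did so for every family of finite subgroups of a compact Lie group. The corresponding statement for rational Tambara functors is due to Strickland \cite{Str}.

Wimmer's argument builds the comparison functor from a point-set model and a Kan extension. It then proves an additive equivalence, shows that both sides are monadic over their additive versions, and matches the two monads by computing the geometric fixed points of all symmetric powers. For finite $G$, Balderrama--Davies--Linskens \cite{BDL} have given a second proof. They make the additive equivalence natural over a category of spans of finite groupoids and pass to partially lax limits, which model commutative ring spectra by a theorem of Lenz--Linskens--P\"utzst\"uck \cite{LLP}. Their method also covers global ring spectra and incomplete systems of norms (for the latter see also \cite{Tig}), neither of which is considered here. In both proofs much of the work lies in organizing the norm maps coherently. We avoid this by starting from the inverse functor, whose functoriality is evident.

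\subsubsection*{Summary of results}
Let $G$ be a compact Lie group, $\cf$ a family of finite subgroups, and $R\subseteq\bbq$ a subring in which the order of every $H\in\cf$ is a unit. We write $\Com(\gensp)_{\cf,R}$ for the $\infty$-category obtained from commutative orthogonal $G$-ring spectra by inverting the maps that induce isomorphisms on $\pi_\ast^H(-)\otimes R$ for all $H\in\cf$. The topological category of orbits $G/H$ with $H\in\cf$ is denoted $\Orb_\cf$.

\begin{Theorem}[Wimmer]\label{Thm:Intro}
Geometric fixed points, together with their conjugation and norm maps, define an equivalence
\[
\Phi:\Com(\gensp)_{\cf,R}\overset{\simeq}{\lra}\Orb_\cf\hyph\Com(\Sp)_R
\]
to the $\infty$-category of $\Orb_\cf$-diagrams of $R$-local commutative ring spectra.
\end{Theorem}

Our proof shows in addition that the inverse sends a diagram $D$ to the end
\begin{equation}\label{Eqn:Inverse}
\Psi D=\int_{G/H\in\Orb_\cf}\map\bigl(G/H,\;EG\otimes D(G/H)\bigr),
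\end{equation}
where $\otimes$ is the tensor of a commutative ring spectrum with a space.

The strategy is as follows. For an $R$-local ring $B$, all geometric fixed points of $EG\otimes B$ at groups in $\cf$ are equivalent to $B$, and all norm maps between them are equivalences. Isotropy separation then shows that an $H$-equivariant ring map $A\to EG\otimes B$ amounts to a ring map $\Phi^HA\to B$ (Proposition \ref{Prop:Key}). Thus $\Phi^H$ is left adjoint to $B\mapsto\map(G/H,EG\otimes B)$. This expression is visibly functorial in $G/H$, so passing to left adjoints defines $\Phi$. Finally, $\Phi$ carries $\map(G/H,EG\otimes B)$ to the cofree diagram on $B$ at $G/H$, and the theorem follows formally.

The argument needs neither the additive equivalence, nor monadicity, nor a commutative model for the $R$-local equivariant sphere. Symmetric powers are computed only in a case where they reduce to ordinary homotopy orbits. Apart from the Burnside ring, we rely only on the standard integral foundations listed in Section \ref{Sec:Prelim}. In Section \ref{Sec:Pointset} we check that our functor is the one defined in \cite{Wim}.

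\subsubsection*{Earlier ideas}
Several ingredients are not new. Lemma \ref{Lemma:Additive} is the classical use of a Burnside ring idempotent, as in \cite[Appendix A]{GM}. The formula for the geometric fixed points of a tensor with a free $H$-space, reproved in Lemma \ref{Lemma:Constant}, goes back to Brun--Carlsson--Dundas \cite{BCD} and Brun--Dundas--Stolz \cite{BDS}. The fixed point check in Lemma \ref{Lemma:Free} is of the kind used in \cite{HH, Gre}, and the lemma can be viewed as a degenerate case of Wimmer's computation. Our contribution is the adjunction described above and the deduction of the theorem from it.

\section{Preliminaries}\label{Sec:Prelim}

Unless we refer to a point-set model, all constructions take place in $\infty$-categories. Restriction to subgroups is omitted from the notation, and $\Map_H$ denotes a space of $H$-equivariant maps.

\subsection{Equivariant spectra}
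Let $\gensp$ be the $\infty$-category of genuine $G$-spectra. For a $G$-space $Z$ we write $\map(Z,X)=F(Z_+,X)$. A $G$-spectrum is \emph{$R$-local} if all its equivariant homotopy groups are $R$-modules. The $R$-localization of $X$ is $X_R=X\wedge\bs_R$.

Let $H$ be finite, let $\cp$ be its family of proper subgroups, and let $\bar\rho$ be its reduced regular representation. There is a cofiber sequence $E\cp_+\to S^0\to\tE$ with $\tE=S^{\infty\bar\rho}$. Here $\tE^H=S^0$, and $\tE^K$ is contractible for $K\in\cp$. An $H$-spectrum $X$ is \emph{concentrated at $H$} if its restrictions to all proper subgroups vanish, or equivalently if $X\simeq\tE\wedge X$. We use the following properties of geometric fixed points \cite[II.9]{LMS}, \cite[\S2.5]{HHR}.
\begin{itemize}
\item[(G1)] The functor $\Phi^H:\gensp[H]\to\Sp$ is symmetric monoidal, preserves colimits, and sends $\Sigma^\infty Z$ to $\Sigma^\infty Z^H$.
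\item[(G2)] The functors $\Phi^K$ for $K\leq H$ jointly detect equivalences.
\item[(G3)] The functor $\Phi^H$ is fully faithful on spectra concentrated at $H$.
\end{itemize}
In particular, an $H$-spectrum is $R$-local if and only if all its geometric fixed points are.

\subsection{Commutative ring spectra}
Commutative orthogonal $G$-ring spectra form a cofibrantly generated $G$-topological model category, whose weak equivalences and fibrations are those of the positive stable model structure on underlying spectra. This is \cite[III.8.1]{MM}; see \cite[B.120]{HHR} for a correction to one of its lemmas and \cite{BDS} for a variant.

The underlying $\infty$-category $\Com(\gensp)$ has all limits and colimits. Its forgetful functor to $\gensp$ has a left adjoint $\bp$, the derived functor of the symmetric algebra $\Sym$. By the small object argument, the free rings $\bp X$ generate $\Com(\gensp)$ under colimits.

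A $G$-space $Z$ and a ring $A$ have a tensor $Z\otimes A$ and a cotensor $\map(Z,A)$. Both commute with restriction to subgroups, and the tensor preserves colimits in $Z$. For a non-equivariant ring $B$, we form $Z\otimes B$ by giving a cofibrant model of $B$ the trivial action. If $Z$ is a finite $G$-set, this is the indexed smash power $B^{\wedge Z}$.

Restriction to a subgroup $H$ is left Quillen. Its right adjoint is coinduction, which is formed on underlying spectra and sends the restriction of a $G$-ring $C$ to $\map(G/H,C)$. Hence restriction followed by evaluation at the identity coset is an equivalence
\begin{equation}\label{Eqn:Coinduction}
\Map_G(A,\map(G/H,C))\overset{\simeq}{\lra}\Map_H(A,C).
\end{equation}

For a finite group $H$ we may also use the positive complete model structure of \cite{HHR}, which has the same weak equivalences and more cofibrations. It has the following properties.
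\begin{itemize}
\item[(C1)] Cofibrations of commutative rings are h-cofibrations of spectra. Smash products and norms of cofibrant commutative rings agree with the derived smash products and norms of their underlying spectra \cite[\S\S B.7--B.8]{HHR}.
\item[(C2)] For a cofibrant $H$-spectrum $X$, the map ${E_H\Sigma_n}_+\wedge_{\Sigma_n}X^{\wedge n}\to X^{\wedge n}/\Sigma_n$ is a weak equivalence \cite[\S B.6]{HHR}. Here $E_H\Sigma_n$ is the universal $(H\times\Sigma_n)$-space for the graphs of homomorphisms $K\to\Sigma_n$ with $K\leq H$.
\end{itemize}
The passage from orthogonal $H$-spectra to $\gensp[H]$ is lax symmetric monoidal \cite[Theorem A.7]{NS}, so there is a forgetful functor
\[
U:\Com(\gensp[H])\lra\CAlg(\gensp[H])
\]
to $E_\infty$-algebras. It preserves colimits by (C1); the appendix gives the short argument.

For the trivial group, $U$ also preserves free algebras by (C2). Since these generate both sides under colimits, $U$ is then an equivalence, and we identify $\Com(\Sp)$ with $\CAlg(\Sp)$. Its localization $\Com(\Sp)_R$ is the full subcategory of $R$-local rings. Combining $U$ with (G1), we obtain for every finite $H$ a colimit-preserving functor
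\[
\Phi^H:\Com(\gensp[H])\lra\Com(\Sp).
\]

\subsection{Norm maps}
Let $K\leq H$ be finite groups. We need two facts about the norm $N_K^H$.
\begin{itemize}
\item[(N1)] On commutative rings, $N_K^H$ is a left Quillen functor, left adjoint to restriction. For an $H$-ring $C$, the counit $N_K^HC\to C$ is the projection $(H/K)\otimes C\to C$ \cite[\S2.3, \S B.7]{HHR}.
\item[(N2)] On spectra, the diagonal is an equivalence $\Delta:\Phi^K\simeq\Phi^HN_K^H$ of symmetric monoidal functors \cite[B.209]{HHR}, \cite[\S9]{BH}.
\end{itemize}
By (C1), the diagonal is also a natural equivalence of functors $\Com(\gensp[K])\to\Com(\Sp)$. The \emph{norm map} of an $H$-ring $C$ is the composite
\[
\nu_K^H:\Phi^KC\overset{\Delta}{\lra}\Phi^H(N_K^HC)\lra\Phi^HC
\]
of the diagonal and the map induced by the counit.

\section{The additive input}

The only additive result we need is the following consequence of the splitting of the Burnside ring.

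\begin{Lemma}\label{Lemma:Additive}
Let $H$ be a finite group whose order is a unit in $R$, and let $Y$ be an $R$-local $H$-spectrum.
\begin{itemize}
\item[(i)] If $X$ is concentrated at $H$, then $\Map_H(X,Y)\to\Map(\Phi^HX,\Phi^HY)$ is an equivalence.
\item[(ii)] The functor $\Phi^H$ preserves limits of $R$-local $H$-spectra.
\item[(iii)] For every $H$-space $Z$, evaluation at fixed points induces an equivalence $\Phi^H\map(Z,Y)\to\map(Z^H,\Phi^HY)$.
\end{itemize}
\end{Lemma}
\begin{proof}
The ring $\pi_0^H\bs_R$ is the Burnside ring tensored with $R$, and the marks identify it with $\prod_{(K\leq H)}R$ \cite[Ch.\ 1]{tD}. Let $e$ be the idempotent with mark $1$ at $H$ and mark $0$ at all proper subgroups. Then $Y\simeq eY\oplus(1-e)Y$, where $eY$ is concentrated at $H$ and $\Phi^H((1-e)Y)=0$.

Statement (i) holds for $eY$ by (G3). By (G2) we have $(1-e)X_R=0$, so $e$ acts both as the identity and as zero on
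\[
[X,(1-e)Y]^H_\ast\cong[X_R,(1-e)Y]^H_\ast.
\]
Hence both sides of (i) vanish for $(1-e)Y$, which proves (i).

Applying (i) to all shifts of $\Sigma^\infty\tE$ gives a natural equivalence $\Phi^HY\simeq F(\tE,Y)^H$. This implies (ii). The map in (iii) factors as
\[
\Phi^H\map(Z,Y)\lra\Phi^H\map(Z^H,Y)\lra\map(Z^H,\Phi^HY).
\]
The first arrow is an equivalence because $\tE\wedge Z^H_+\to\tE\wedge Z_+$ is one, and the second is an equivalence by (ii).
\end{proof}

\section{Commutative ring spectra}

From now on $G$, $\cf$ and $R$ are as in the introduction.

\subsection{Constant ring spectra}

\begin{Definition}
Let $H\in\cf$. A ring $C\in\Com(\gensp[H])$ is \emph{constant} if it is $R$-local and $\nu_L^K:\Phi^LC\to\Phi^KC$ is an equivalence for all $L\leq K\leq H$.
\end{Definition}

Restrictions of constant rings are constant. To obtain examples, we define
\[
c:\Com(\Sp)_R\lra\Com(\gensp),\qquad cB=EG\otimes B.
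\]

\begin{Lemma}\label{Lemma:Constant}
For every $H\in\cf$, the $H$-ring $cB$ is constant, and there is an equivalence $\kappa_H:\Phi^H(cB)\simeq B$ that is natural in $B$.
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{Eqn:FreeTensor}
\Phi^H(Z\otimes B)\simeq(Z/H)\otimes B,
\end{equation}
naturally in $B$ and in the free $H$-space $Z$. Both sides preserve colimits in $Z$, and free $H$-spaces are freely generated under colimits by the groupoid of free orbits $T$. It therefore suffices to give an equivalence $\Phi^H(B^{\wedge T})\simeq B$ that is natural in $B$ and $T$. By (N2), each functor $X\mapsto\Phi^H(X^{\wedge T})$ is a colimit-preserving symmetric monoidal endofunctor of $\Sp$. The space of such endofunctors is contractible \cite[4.8.2.19]{HA}, so they are identified with the identity naturally in $T$. This proves \eqref{Eqn:FreeTensor}.

The space $EG/H\simeq BH$ is $R$-acyclic, so $B'\to\map(BH,B')$ is an equivalence for every $R$-local ring $B'$. By adjunction, the map $BH\otimes B\to B$ of $R$-local rings is an equivalence. Together with \eqref{Eqn:FreeTensor} this defines $\kappa_H$. As the same holds for all subgroups of $H$, the $H$-ring $cB$ is $R$-local.

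For $L\leq K\leq H$, the counit $N_L^KcB\to cB$ is the projection
\[
(K/L\times EG)\otimes B\lra EG\otimes B.
\]
By \eqref{Eqn:FreeTensor}, applying $\Phi^K$ gives $BL\otimes B\to BK\otimes B$. This is an equivalence because both sides project to $B$ by equivalences. Hence $\nu_L^K$ is an equivalence.
\end{proof}

To compute maps into a constant ring, we need to know one class of free rings.

\begin{Lemma}\label{Lemma:Free}
Let $H$ be finite and let $X$ be an $H$-spectrum concentrated at $H$. Then $\Phi^HX\to\Phi^H\bp X$ exhibits its target as the free commutative ring spectrum on $\Phi^HX$.
\end{Lemma}
\begin{proof}
By (G1), $\Phi^H$ preserves free $E_\infty$-algebras, so it suffices to show that $U\bp X$ is the free $E_\infty$-algebra on $X$. We represent $X$ by $\tE\wedge Y$ with $Y$ cofibrant. By (C2) we must show that
\[
{E\Sigma_n}_+\wedge_{\Sigma_n}X^{\wedge n}\lra{E_H\Sigma_n}_+\wedge_{\Sigma_n}X^{\wedge n}
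\]
is an equivalence, where $H$ acts trivially on $E\Sigma_n$. This map arises by applying $(-)\wedge_{\Sigma_n}Y^{\wedge n}$ to the map of $(H\times\Sigma_n)$-CW complexes
\begin{equation}\label{Eqn:Universal}
{E\Sigma_n}_+\wedge\tE^{\wedge n}\lra{E_H\Sigma_n}_+\wedge\tE^{\wedge n}.
\end{equation}
The $\Gamma$-fixed points of $E\Sigma_n$ and $E_H\Sigma_n$ are both empty or both contractible, unless $\Gamma$ is the graph of a non-trivial homomorphism $K\to\Sigma_n$ with $K\leq H$. In that case
\[
(\tE^{\wedge n})^\Gamma\cong\bigwedge_{[j]\in K\backslash\{1,\ldots,n\}}\tE^{\Stab_Kj}
\]
is contractible, because some stabilizer is a proper subgroup. So \eqref{Eqn:Universal} is an equivalence on all fixed points, and hence an equivariant homotopy equivalence.
\end{proof}

\begin{Proposition}\label{Prop:Key}
Let $H\in\cf$ and let $C$ be a constant $H$-ring. For every $A\in\Com(\gensp[H])$, geometric fixed points induce an equivalence
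\[
\theta_A:\Map_H(A,C)\lra\Map(\Phi^HA,\Phi^HC)
\]
between spaces of ring maps.
\end{Proposition}
\begin{proof}
We use induction on the order of $H$. Both sides turn colimits in $A$ into limits, so we may assume that $A=\bp X$. The class of $X$ for which $\theta_{\bp X}$ is an equivalence is again closed under colimits. Every $X$ is the cofiber of a map $\Sigma^{-1}\tE\wedge X\to E\cp_+\wedge X$, and $E\cp_+\wedge X$ is a colimit of spectra induced from proper subgroups. This leaves two cases.

If $X$ is concentrated at $H$, then Lemma \ref{Lemma:Free} identifies $\theta_{\bp X}$ with the map of Lemma \ref{Lemma:Additive}(i) for $Y=C$, which is an equivalence.

If $X=H_+\wedge_KX'$ for a proper subgroup $K$, then comparing right adjoints gives $\bp X\simeq N_K^HA'$ with $A'=\bp X'$. By naturality of the diagonal, the square
\[
\begin{tikzcd}[column sep=large]
\Map_K(A',C)\arrow[r,"\theta_{A'}"]\arrow[d,"\simeq"'] & \Map(\Phi^KA',\Phi^KC)\arrow[d,"(\nu_K^H)_\ast"]\\
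\Map_H(N_K^HA',C)\arrow[r,"\Delta^\ast\circ\,\theta_{\bp X}"] & \Map(\Phi^KA',\Phi^HC)
\end{tikzcd}
\]
commutes, where the left map is the adjunction (N1). The top map is an equivalence by induction, and the right map is an equivalence because $C$ is constant. Since $\Delta$ is an equivalence, so is $\theta_{\bp X}$.
\end{proof}

\subsection{The comparison functor}
Consider the functor
\[
T:\Orb_\cf^{\mathrm{op}}\times\Com(\Sp)_R\lra\Com(\gensp),\qquad T(x,B)=\map(x,cB).
\]
For $H\in\cf$ and $A\in\Com(\gensp)$, the coinduction adjunction \eqref{Eqn:Coinduction}, Proposition \ref{Prop:Key} and Lemma \ref{Lemma:Constant} give equivalences
\begin{equation}\label{Eqn:Adjunction}
\begin{aligned}
\Map_G(A,T(G/H,B))&\simeq\Map_H(A,cB)\\
&\simeq\Map(\Phi^HA,\Phi^HcB)\simeq\Map((\Phi^HA)_R,B),
\end{aligned}
\end{equation}
which are natural in $A$ and $B$. Thus the functor $(x,A,B)\mapsto\Map_G(A,T(x,B))$ is corepresentable in $B$ for each pair $(x,A)$. By the Yoneda lemma, the corepresenting objects are functorial in $(x,A)$.

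\begin{Definition}
The \emph{geometric fixed point functor}
\[
\Phi:\Com(\gensp)\lra\Orb_\cf\hyph\Com(\Sp)_R
\]
is determined by an equivalence
\begin{equation}\label{Eqn:Definition}
\Map((\Phi A)(x),B)\simeq\Map_G(A,T(x,B))
\end{equation}
that is natural in $x$, $A$ and $B$.
\end{Definition}

By \eqref{Eqn:Adjunction}, its values are $(\Phi A)(G/H)\simeq(\Phi^HA)_R$. We identify its transition maps with conjugations and norms in Proposition \ref{Prop:Pointset}.

\subsection{The multiplicative equivalence}

\begin{Theorem}\label{Thm:Main}
The functor $\Psi$ of \eqref{Eqn:Inverse} is a fully faithful right adjoint of $\Phi$. Consequently $\Phi$ induces an equivalence
\[
\Com(\gensp)_{\cf,R}\simeq\Orb_\cf\hyph\Com(\Sp)_R.
\]
\end{Theorem}
\begin{proof}
Spaces of natural transformations are ends of mapping spaces \cite[Proposition 5.1]{GHN}. Hence \eqref{Eqn:Definition} gives
\[
\Map(\Phi A,D)\simeq\int_x\Map((\Phi A)(x),D(x))\simeq\Map_G\Bigl(A,\int_xT(x,D(x))\Bigr),
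\]
so $\Psi$ is right adjoint to $\Phi$. We must show that the counit $\Phi\Psi D\to D$ is an equivalence.

For $K\in\cf$, each $T(x,B)$ is $R$-local as a $K$-spectrum, and therefore so is $\Psi D$. By Lemma \ref{Lemma:Additive}(ii), the composite $\Phi\Psi$ preserves limits. Evaluation at $x$ has the right adjoint $B\mapsto I(x,B)=\map(\Orb_\cf(-,x),B)$, and every diagram $D\simeq\int_xI(x,D(x))$ is a limit of such cofree diagrams. We may thus assume that $D=I(x,B)$. In that case $\Psi D\simeq T(x,B)$, since both $\Psi I(x,-)$ and $T(x,-)$ are right adjoint to $A\mapsto(\Phi A)(x)$.

The component of the counit at an orbit $y$ is adjoint to a map of spaces
\[
\Orb_\cf(y,x)\lra\Map((\Phi T(x,B))(y),B)\simeq\Map_G(T(x,B),T(y,B)).
\]
This map is natural in $y$ and sends the identity of $x$ to the identity of $T(x,B)$. By the Yoneda lemma it is the map $f\mapsto T(f,B)$.

Now take $y=G/K$, so that $\Orb_\cf(y,x)=x^K$. The map $T(f,B)$ followed by evaluation at the identity coset is evaluation at the fixed point corresponding to $f$. By the construction of \eqref{Eqn:Adjunction}, the counit at $G/K$ is therefore the composite
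\[
\Phi^K\map(x,cB)\lra\map(x^K,\Phi^KcB)\xrightarrow{\ \kappa_K\ }\map(x^K,B).
\]
This is an equivalence by Lemma \ref{Lemma:Additive}(iii).

A functor with a fully faithful right adjoint is the localization at the maps that it inverts \cite[5.2.7.12]{HTT}. The functor $\Phi$ inverts $f$ if and only if $\Phi^H(f_R)$ is an equivalence for all $H\in\cf$. As $\cf$ is closed under subgroups, (G2) shows that this holds if and only if $\pi_\ast^H(f)\otimes R$ is an isomorphism for all $H\in\cf$.
\end{proof}

\begin{Remark}
The essential image of $\Psi$ consists of the $R$-local rings that are \emph{$\cf$-complete}, meaning that $A\simeq\map(E\cf,A)$. Indeed, $T(G/H,B)$ is coinduced from an $R$-local $H$-spectrum, so it has both properties, and both pass to limits. Conversely, if $A$ has both properties, then the unit $A\to\Psi\Phi A$ is an $R$-local $\cf$-equivalence between $R$-local $\cf$-complete spectra, and hence an equivalence. So the left side of Theorem \ref{Thm:Main} can also be read as the full subcategory of these rings.
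\end{Remark}

\subsection{The point-set functor}\label{Sec:Pointset}
It remains to compare $\Phi$ with the functor of \cite{Wim}. From that paper we take only the construction of the functor, which we now recall.

Let $\preorb$ be the topological category whose objects are the groups in $\cf$ and whose morphisms $K\to H$ are the elements $g\in G$ with $K^g=g^{-1}Kg\leq H$. It has a projection $\pi:\preorb\to\Orb_\cf$. Geometric fixed points are modelled by $(\tPhi^HA)(V)=A(\rho_H\otimes V)^H$, where $\rho_H$ is the regular representation. A morphism $g:K\to H$ acts by conjugation followed by the norm map, that is, by
\begin{equation}\label{Eqn:Product}
a\longmapsto\prod_{hK^g\in H/K^g}hg^{-1}a.
\end{equation}
We write $\tPhi A$ for the $R$-localization of the resulting $\preorb$-diagram. Wimmer's functor is its left Kan extension $\pi_!\tPhi$.

\begin{Proposition}\label{Prop:Pointset}
There are natural equivalences $\tPhi\simeq\pi^\ast\Phi$ and $\pi_!\tPhi\simeq\Phi$.
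\end{Proposition}
\begin{proof}
For a ring $C$, the norm maps from the trivial group form a map to $\tPhi C$ from the diagram whose value at every object is the underlying ring of $C$, with morphisms acting through $G$. For $C=cB$ this map is an equivalence by Lemma \ref{Lemma:Constant}. Moreover, the collapse $EG\otimes B\to B$ identifies its source with the constant diagram at $B$. So $\tPhi(cB)$ is the constant diagram at $B$, naturally in $B$.

Restriction to fixed points defines point-set maps
\[
\tPhi^H\map(x,C)\lra\map(x^H,\tPhi^HC).
\]
They commute with \eqref{Eqn:Product} because $\map(x,C)$ has the pointwise multiplication. For $C=cB$ they are equivalences by Lemma \ref{Lemma:Additive}(iii). Thus $\tPhi T(x,B)\simeq\pi^\ast I(x,B)$, naturally in $x$ and $B$. Taking ends and using Lemma \ref{Lemma:Additive}(ii), we get $\tPhi\Psi\simeq\pi^\ast$. Since $\tPhi$ inverts the unit $A\to\Psi\Phi A$, it follows that $\tPhi\simeq\pi^\ast\Phi$.

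Finally, the presheaf $\Orb_\cf(\pi(-),G/H)$ is the quotient of the representable presheaf $\preorb(-,H)$ by a free action of $H$. Hence $(\pi_!D')(G/H)$ is the homotopy orbit ring $D'(H)_{hH}$ for every diagram $D'$. For $D'=\pi^\ast D$ the action is trivial, so the counit $\pi_!\pi^\ast D\to D$ at $G/H$ is the map $BH\otimes D(G/H)\to D(G/H)$. This is an equivalence, as we saw in the proof of Lemma \ref{Lemma:Constant}.
\end{proof}

Theorem \ref{Thm:Main} and Proposition \ref{Prop:Pointset} together prove Theorem \ref{Thm:Intro}.

\appendix
\section{Colimits of commutative ring spectra}

The following fact is standard and holds integrally. We include a proof for completeness.

\begin{Proposition}
For a finite group $H$, the functor $U:\Com(\gensp[H])\to\CAlg(\gensp[H])$ preserves colimits.
\end{Proposition}
\begin{proof}
Finite coproducts are smash products on both sides, so they are preserved by (C1). Sifted colimits in the target are formed on underlying spectra \cite[3.2.3.2]{HA}. A transfinite composite of cofibrations of rings is formed on underlying spectra along h-cofibrations, so it too is preserved.

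Next consider maps of cofibrant rings $A\leftarrow P\to A'$, where $P=\Sym X$ for a cofibrant spectrum $X$. In any cocomplete $\infty$-category, a pushout is the colimit of the bar construction formed with coproducts. Here this is the Reedy cofibrant simplicial ring $[n]\mapsto A\wedge P^{\wedge n}\wedge A'$, whose geometric realization can be formed in spectra \cite[VII.3]{EKMM}. The unit $\bs\to P$ is the inclusion of a wedge summand, and hence so are the latching maps of the underlying simplicial spectrum. Its realization is therefore also a homotopy colimit of spectra, and $U$ preserves this pushout.

Up to equivalence, every map of rings is a transfinite composite of cobase changes of maps between free rings. By pasting of pushout squares, $U$ preserves all pushouts. Arbitrary coproducts are transfinite composites of finite ones, and a functor that preserves coproducts and pushouts preserves all colimits \cite[4.4.2.7]{HTT}.
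\end{proof}

\begin{thebibliography}{EKMM}

\bibitem[BCD]{BCD} M.~Brun, G.~Carlsson, and B.~I.~Dundas, \emph{Covering homology}, Adv. Math. 225 (2010).

\bibitem[BDL]{BDL} W.~Balderrama, J.~M.~Davies, and S.~Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515.

\bibitem[BDS]{BDS} M.~Brun, B.~I.~Dundas, and M.~Stolz, \emph{Equivariant structure on smash powers}, arXiv:1604.05939.

\bibitem[BH]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[EKMM]{EKMM} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell, and J.~P.~May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[GHN]{GHN} D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem[GM]{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995), no.~543.

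\bibitem[Gre]{Gre} J.~P.~C.~Greenlees, \emph{Couniversal spaces which are equivariantly commutative ring spectra}, arXiv:1801.09766.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[HH]{HH} M.~A.~Hill and M.~J.~Hopkins, \emph{Equivariant multiplicative closure}, Contemp. Math. 620, Amer. Math. Soc., 2014.

\bibitem[HHR]{HHR} M.~A.~Hill, M.~J.~Hopkins, and D.~C.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016), 1--262.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[LLP]{LLP} T.~Lenz, S.~Linskens, and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.

\bibitem[LMS]{LMS} L.~G.~Lewis, J.~P.~May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MM]{MM} M.~A.~Mandell and J.~P.~May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. 159 (2002), no.~755.

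\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[Str]{Str} N.~Strickland, \emph{Tambara functors}, arXiv:1205.2516.

\bibitem[tD]{tD} T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem[Tig]{Tig} Tigilauri, preprint on rational normed algebras, 2026, as cited in \cite{BDL}.

\bibitem[Wim]{Wim} C.~Wimmer, \emph{A model for genuine equivariant commutative ring spectra away from the group order}, arXiv:1905.12420.

\end{thebibliography}

\end{document}
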